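\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Online Ad Allocation with Frequency Caps: Beating $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A publisher assigns impressions online to advertisers. Each advertiser has a value per impression, a total demand, and a \emph{frequency cap} that limits how often one user may see its ad. What fraction of the optimal revenue can the publisher guarantee when users arrive adversarially? Buchbinder, Feldman, Ghosh and Naor (2011) obtained $3/4$ in two special cases. For arbitrary values and demands their guarantee approaches $1-1/e$ as the demands grow large relative to the caps, and they left open whether $1-1/e$ can be beaten.

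We show that it can. We give a simple deterministic threshold algorithm that is $2/3$-competitive for arbitrary values, provided that every demand is at least a fixed constant times its cap. With no assumption on the demands, we give a randomized algorithm whose ratio exceeds $1-1/e$ by a small absolute constant. We also show that no randomized algorithm is $0.795$-competitive, however large the demands are.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much display advertising is sold through contracts, in which an advertiser buys a number of impressions at an agreed price. An advertiser who buys a million impressions does not want them all shown to the same few people, so contracts commonly cap the number of impressions per user. Caps make allocation difficult even when every advertiser is interested in every user. If the publisher uses up its best contracts on users who never return, it may have nothing left to show to a user who returns many times.

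\paragraph{Setting and notation.}
We use the model of Buchbinder, Feldman, Ghosh and Naor~\cite{BFGN}. There are $n$ advertisers, known in advance. Advertiser $i$ has a value $v_i>0$, an integer demand $d_i$, and an integer cap $1\le f_i\le d_i$. A finite sequence of impressions arrives online, each labeled with a user. The impressions of different users may be interleaved arbitrarily. Each impression must at once be assigned to one advertiser or rejected. Advertiser $i$ may receive at most $d_i$ impressions in total and at most $f_i$ from any one user, and it pays $v_i$ for each.

We write $\alg$ for the revenue of the algorithm and $\opt$ for the best offline revenue. An algorithm is $c$-competitive if $\E[\alg]\ge c\cdot\opt$ on every instance, where the instance does not depend on the algorithm's random choices.

\paragraph{The $1-1/e$ barrier.}
Buchbinder et al.\ gave $3/4$-competitive greedy algorithms for two special cases: all values are equal, or all ratios $d_i/f_i$ equal the same integer. In the first case one should favor advertisers with a large ratio $d_i/f_i$, because they need many distinct users. In the second case one should favor high values. In general these two preferences conflict. The guarantee known for the general problem tends to $1-1/e$ as $\min_i d_i/f_i\to\infty$. It follows from a reduction to the model of Goel and Mehta~\cite{GM}, and also from a primal-dual algorithm that was proposed in~\cite{BFGN} as a starting point for improving on $1-1/e$. To our knowledge no improvement has been obtained since, even with large demands or with randomization.

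\subsection{Our Results}

Our main result breaks the barrier in the regime of large demands.

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm that is $2/3$-competitive on all instances with $d_i/f_i\ge 2200$ for every $i$.
\end{theorem}

By a reduction from~\cite{BFGN}, we may assume that all caps equal $1$ (Lemma~\ref{lem:unit}). The algorithm then divides the demand of each advertiser into \emph{slots}. Slot $(k,i)$ belongs to advertiser $i$ and to price class $k$. It is \emph{open} as long as the load of $i$, that is, the number of impressions $i$ has received, is below a threshold $T_{ik}$. Otherwise it is \emph{closed}. Algorithm~\ref{alg:main} serves the slots in one fixed order.

\begin{algorithm}[htb]
\caption{Threshold algorithm for unit caps}\label{alg:main}
\textbf{Input:} Values $v_i$ and demands $d_i$.\\
\textbf{Preprocessing:} Compute the slots and thresholds of Definition~\ref{def:slots}. Sort the slots by increasing class $k$, and within a class by decreasing threshold $T_{ik}$. Break ties in any fixed way.\\
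\For{each arriving impression, of some user $u$}{
Find the first open slot $(k,i)$ such that $i$ has not yet been shown to $u$.\\
If there is one, place the impression in that slot, assigning it to $i$. Otherwise reject it.
}
\end{algorithm}

We point out two features of the algorithm.
\begin{enumerate}
\item Advertiser $i$ has $O(\log d_i)$ thresholds, which depend only on $v_i$ and $d_i$. At serving time the algorithm needs only the loads and the history of the current user.
\item The classes are deliberately coarse. Fine price comparisons would leave few ties, and ties are where the algorithm gets to favor large demands.
\end{enumerate}

With randomization, the barrier can be broken with no assumption at all.

\begin{theorem}\label{thm:general}
There are an absolute constant $\gamma>0$ and a randomized online algorithm that is $(1-1/e+\gamma)$-competitive for arbitrary values, demands and caps.
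\end{theorem}

This second result is qualitative: the proof gives $\gamma=10^{-15}$, which we have not optimized. Finally, we limit the room for further improvement.

\begin{theorem}\label{thm:upper}
For every $D\ge1$, no randomized online algorithm is $0.795$-competitive on instances with unit caps and all demands at least $D$.
\end{theorem}

We do not determine the optimal ratio. For large demands it lies between $2/3$ and $0.795$.

\paragraph{Overview of the analysis.}
We cut the values into price levels and bound the optimum separately at each level. At one level we declare some $h$ users \emph{heavy} and the others \emph{light}. With unit caps, the optimum can give each advertiser at most $h$ impressions of heavy users. So the heavy users can be charged to the advertisers, and only the impressions of light users need to be paid for individually.

We define the heavy users of a class as those who get past its last slot that stays open. Slots after this one contain only heavy users. Their impressions are therefore charged the price of the \emph{next} class, and this saving is what beats $1-1/e$. Slots before it may contain light users. However, all heavy users have seen the owner of the last open slot, so $h$ is below that slot's threshold. By the sorting rule, $h$ is also below the thresholds of all earlier slots of the class. This leaves their owners enough revenue to pay for the light users.

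\paragraph{Relation to earlier work.}
The closest work is~\cite{BFGN}, from which we take the model, the reduction to unit caps, and the idea of favoring large demands among advertisers of equal value. That paper also shows that no deterministic algorithm beats $3/4$ when small demands are allowed. Theorem~\ref{thm:upper} covers randomized algorithms and large demands. Feldman, Mehta, Mirrokni and Muthukrishnan~\cite{FMMM} consider frequency caps under known i.i.d.\ arrivals and obtain $1-1/e$ there.

When impressions can be targeted to arbitrary subsets of advertisers, $1-1/e$ is optimal. This is the case for online matching~\cite{KVV}, its vertex-weighted version~\cite{AGKM}, and $b$-matching and Adwords with large budgets~\cite{KP,MSVV}. Our results thus separate frequency capping from those problems. Hathcock et al.~\cite{HJPSZ} extend the $1-1/e$ guarantee of \textsc{Ranking} to matroid rank valuations, a class that can express demands and caps.

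Several of our tools are standard. Lowering an advertiser's priority as its load grows goes back to~\cite{KP,MSVV}, and our charging is a form of the primal-dual method~\cite{BJN}. Accounting level by level is used for edge-weighted matching~\cite{FHTZ}. The randomized algorithm uses random priorities as in~\cite{KVV,AGKM}, and its analysis compares the runs with and without one advertiser as in~\cite{DJK}. The saving from coarse classes resembles the gain from batching found by Feng and Niazadeh~\cite{FN}, although our impressions arrive one at a time.

\section{A $2/3$-Competitive Algorithm for Large Demands}\label{sec:large}

We start with a reduction and a bound on the optimum, both of which are used again in Section~\ref{sec:general}. The proof of the reduction is recalled in Appendix~\ref{app:deferred}.

\begin{lemma}[\cite{BFGN}]\label{lem:unit}
Replace each advertiser $i$ by $f_i$ advertisers of value $v_i$ and cap $1$, whose demands equal $\lfloor d_i/f_i\rfloor$ or $\lceil d_i/f_i\rceil$ and sum to $d_i$. Every allocation for the new instance is feasible for the original one, and the two optima are equal.
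\end{lemma}

From now on all caps are $1$, and values are scaled so that $v_i\le1$. We fix an optimal allocation and let $o_i\le d_i$ be the load of $i$ in it.

\begin{definition}[Price grid with parameters $0<c\le\rho<1$]\label{def:grid}
For integers $k\ge0$ let $\beta_k=\rho^k$ and $\delta_k=\beta_k-\beta_{k+1}$. The \emph{top class} $a_i$ of advertiser $i$ is the index with $\beta_{a_i+1}<cv_i\le\beta_{a_i}$. For $k\ge a_i$ let
\[
w_{ik}=\min(\beta_k,cv_i)-\beta_{k+1},\qquad s_{ik}=\frac{w_{ik}}{v_i-\beta_{k+1}},
\]
and let $w_{ik}=s_{ik}=0$ for $k<a_i$.
\end{definition}

Note that $0\le w_{ik}\le\delta_k$, that $w_{ik}=\delta_k$ for $k>a_i$, and that $\sum_kw_{ik}=cv_i$. Since $c\le\rho$, we also have
\begin{equation}\label{eq:top}
\beta_k<v_i\qquad\text{for all }k\ge a_i.
\end{equation}

\begin{lemma}\label{lem:level}
Consider any feasible allocation. For each $k\ge0$ let $U_k$ be a set of users that includes every user with a rejected impression. Let $h_k=|U_k|$, and let $L_{ik}$ be the number of users outside $U_k$ who are shown advertiser $i$. Then
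\[
c\cdot\opt\le\sum_i\sum_{k\ge0}C_{ik},\qquad\text{where}\quad C_{ik}=w_{ik}\min(o_i,h_k)+\delta_kL_{ik}.
\]
\end{lemma}
\begin{proof}
Fix $k$. The optimum gives advertiser $i$ at most $\min(o_i,h_k)$ impressions of users in $U_k$. The other users have exactly $\sum_iL_{ik}$ impressions in total, because none of these is rejected. As $w_{ik}\le\delta_k$, it follows that $\sum_iw_{ik}o_i\le\sum_iC_{ik}$. Now sum over $k$.
\end{proof}

\subsection{Thresholds and Competitive Ratio}

In this subsection $c=\rho=2/3$, and $d_i\ge2200$ for all $i$.

\begin{definition}[Slots and thresholds]\label{def:slots}
Let $b_i$ be the smallest $k$ with $(d_i+1)\beta_k\le v_i$, so that $b_i>a_i$. Advertiser $i$ has one slot $(k,i)$ for each $a_i\le k\le b_i$. Its size is $n_{ik}=\lceil d_is_{ik}\rceil$, and its threshold is $T_{ik}=\sum_{\ell=a_i}^kn_{i\ell}$.
\end{definition}

The next claim is a one-variable estimate, which we prove in Appendix~\ref{app:deferred}.

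\begin{claim}\label{clm:sum}
For $c=\rho=2/3$, every advertiser satisfies $\sum_ks_{ik}\le0.99$.
\end{claim}

When we discuss a single advertiser, we drop the index $i$.

\begin{lemma}\label{lem:slots}
Every advertiser has $T_b\le d$, so Algorithm~\ref{alg:main} is feasible. Moreover,
\begin{align}
n_k(v-\beta_{k+1})&\ge w_kd &&\text{for }a\le k\le b,\label{eq:after}\\
n_k(v-\beta_k)&\ge w_k(T_k-1)&&\text{for }a\le k\le b,\label{eq:before}\\
n_b(v-\beta_b)&\ge\beta_bd.\label{eq:last}
\end{align}
\end{lemma}
\begin{proof}
We have $\beta_a<v$ and $\beta_{b-1}>v/(d+1)$. Hence the number of slots is $b-a+1<2+\log_{3/2}(d+1)$, which is at most $0.01d$ for $d\ge2200$. Rounding adds at most $1$ per slot, so Claim~\ref{clm:sum} gives $T_b\le d$.

Inequality~\eqref{eq:after} restates $n_k\ge ds_k$. Inequality~\eqref{eq:last} follows from $n_b\ge1$ and the definition of $b$. For $k=a$, inequality~\eqref{eq:before} holds because $T_a=n_a$ and $w_a=\frac23(v-\beta_a)$.

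Now let $a<k\le b$. Then $w_k=\delta_k=\beta_{k+1}/2$ and $\beta_{k+1}<\frac49v$, so $s_k\le\beta_{k+1}/v$. Using $s_\ell\ge\delta_\ell/v$ for $\ell>a$, and $d\beta_{b+1}<v$, we get
\[
d-T_k\ \ge\ T_b-T_k\ \ge\ \frac{d(\beta_{k+1}-\beta_{b+1})}{v}\ \ge\ ds_k-1.
\]
Therefore $w_k(T_k-1)\le\delta_kd(1-s_k)=ds_k(v-\beta_k)\le n_k(v-\beta_k)$.
\end{proof}

We now choose the heavy users. In the rest of this subsection, ``open'' and ``closed'' refer to the end of the run. The slots of one advertiser fill in order. So a closed slot $(k,i)$ holds exactly $n_{ik}$ impressions, and if $(k,i)$ is open, then all later slots of $i$ are empty.

An impression \emph{passes} a slot if it is rejected or placed in a later slot. An open slot was available throughout the run, which gives the following fact.
\begin{equation}\label{eq:pass}
\text{If an impression passes an open slot $(k,i)$, then its user is shown $i$.}
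\end{equation}
If class $k$ has an open slot, let $\sigma_k$ be the last one, and let $U_k$ be the set of users with an impression that passes $\sigma_k$. Otherwise, let $U_k$ be the set of users with an impression that is rejected or placed in a class $\ell\ge k$. In both cases all impressions of users outside $U_k$ are placed in classes $\ell\le k$. In particular, Lemma~\ref{lem:level} applies.

\begin{lemma}\label{lem:pay}
If advertiser $i$ has final load $y$, then $\sum_kC_{ik}\le v_iy$.
\end{lemma}
\begin{proof}
Let $y_k$ be the number of impressions that $i$ receives in class $k$, and let $y_{<k}=\sum_{\ell<k}y_\ell$. Define the budget
\[
B_k=\delta_ky_{<k}+(v-\beta_{k+1})y_k.
\]
Since $\sum_{k>\ell}\delta_k=\beta_{\ell+1}$, we have $\sum_kB_k=vy$. We compare the charges $C_k$ with these budgets, using throughout that $L_k\le y_{<k}+y_k$.

For $k<a$ we have $C_k=B_k=0$. For $a\le k\le b$ there are three cases.
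\begin{itemize}
\item \emph{Slot $(k,i)$ is open.} Then it is $\sigma_k$ or precedes $\sigma_k$. By~\eqref{eq:pass}, every user in $U_k$ is shown $i$, so $h_k+L_k=y=y_{<k}+y_k$. By~\eqref{eq:top} we have $v-\beta_{k+1}\ge\delta_k$, and hence $C_k\le\delta_ky\le B_k$.

\item \emph{Slot $(k,i)$ is closed, and no later slot of class $k$ is open.} Every user with an impression in this slot belongs to $U_k$, so $L_k\le y_{<k}$. Since $y_k=n_k$, inequality~\eqref{eq:after} gives $C_k\le w_kd+\delta_ky_{<k}\le B_k$.

\item \emph{Slot $(k,i)$ is closed and precedes $\sigma_k=(k,j)$.} By~\eqref{eq:pass}, $h_k$ is at most the load of $j$. The sorting rule then gives $h_k\le T_{jk}-1\le T_{ik}-1$. By~\eqref{eq:before},
\[
C_k\le n_k(v-\beta_k)+\delta_k(y_{<k}+n_k)=B_k.
\]
\end{itemize}

It remains to handle the classes $k>b$. Suppose first that $(b,i)$ is open. Every user in $U_k$ has an impression that passes $(b,i)$, and so is shown $i$. Hence $h_k+L_k=y$ and $C_k\le\delta_ky=B_k$.

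If instead $(b,i)$ is closed, we treat class $b$ together with all later classes. By~\eqref{eq:last},
\[
\sum_{k\ge b}C_k\ \le\ \beta_bd+\delta_bn_b+\sum_{k\ge b}\delta_ky_{<k}
\ \le\ (v-\beta_{b+1})n_b+\sum_{k\ge b}\delta_ky_{<k}\ =\ \sum_{k\ge b}B_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the reduction of Lemma~\ref{lem:unit}, all demands are at least $2200$. Algorithm~\ref{alg:main} is feasible by Lemma~\ref{lem:slots}. Lemmas~\ref{lem:level} and~\ref{lem:pay} give $\frac23\opt\le\sum_{i,k}C_{ik}\le\alg$.
\end{proof}

\paragraph{Where the gain comes from.}
For $v=1$, the sum $\sum_ks_k$ is a lower Riemann sum of $\int_0^c\frac{dx}{1-x}$. The slots must fit into the demand, so this sum must be at most $1$. For an infinitely fine grid this forces $c\le1-1/e$. A coarse grid makes the sum smaller and allows a larger $c$. Our grid is the coarsest one permitted by the condition $c\le\rho$, which we needed for~\eqref{eq:top}.

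\subsection{An Upper Bound for All Online Algorithms}

The following random instance hides how many frequent users will arrive.

\begin{example}\label{ex:hard}
Let $D$ and $M$ be positive integers, and let $N=DM^2$. For $j\in\{0,1,2\}$, group $j$ consists of $M^{2-j}$ advertisers with cap $1$, demand $DM^j$ and value $r_j$, where $(r_0,r_1,r_2)=(15/7,\,7/6,\,1)$. Draw $J\in\{0,1,2\}$ so that $\Pr[J\le j]=1/r_j$. In the first phase, $N$ users arrive with one impression each. If $J\ge1$, a second phase follows, in which $DM^{J-1}$ new users arrive with $M^2+M+1$ impressions each.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every group in Example~\ref{ex:hard} has total demand $N$. Offline, we can fill group $J$ in the first phase and all groups $j<J$ in the second. Thus
\[
\frac{\E[\opt]}N\ge\sum_jr_j\Pr[J\ge j]=\frac{15}7+\frac76\cdot\frac8{15}+\frac17=\frac{916}{315}.
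\]
Suppose an online algorithm gives group $j$ an expected $x_jN$ impressions in the first phase. These numbers do not depend on $J$, and $\sum_jx_j\le1$. A group $j\ge J$ receives at most $M^{2-j}\cdot DM^{J-1}\le N/M$ impressions in the second phase. A group $j<J$ receives at most $N$ impressions overall. Hence
\[
\frac{\E[\alg]}N\le\sum_jr_j\Pr[J>j]+\sum_jx_jr_j\Pr[J\le j]+\frac5M
\le\frac87+\frac16+1+\frac5M=\frac{97}{42}+\frac5M.
\]
As $M\to\infty$, the ratio of the two bounds tends to $1455/1832<0.795$.
\end{proof}

\paragraph{From large demands to general demands.}
A small demand cannot be divided into slots. In the next section we instead put the whole demand of $i$ into one random class, chosen with the probabilities $s_{ik}$. We then lose inequality~\eqref{eq:before}, and the charging can fail when the number of heavy users is close to $d_i$. We show that on a grid with $\rho=1-\eps$ these failures cost only $O(\eps^{4/3})$, whereas the Riemann sum gains $\Omega(\eps)$.

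\section{Beating $1-1/e$ for General Demands}\label{sec:general}

In this section the demands are arbitrary positive integers, and advertisers are numbered so that $d_1\ge\dots\ge d_n$. We use Definition~\ref{def:grid} and the parameters
\[
\eps=10^{-12},\qquad \rho=1-\eps,\qquad c=1-\frac1e+\frac\eps{100},\qquad \eta=\eps^{2/3}=10^{-8},\qquad\theta=1-\eta.
\]
When we analyze one advertiser, we divide all values and prices by its value. Then $v=1$, and by~\eqref{eq:top} and $c<2/3$,
\begin{equation}\label{eq:small}
\beta_k<1,\qquad\delta_k\le\eps,\qquad1-\beta_{k+1}\ge\tfrac13,\qquad s_k\le3\delta_k\qquad\text{for all }k\ge a.
\end{equation}

\subsection{The Randomized Algorithm}

We first check that the numbers $s_{ik}$ can serve as probabilities.

\begin{claim}\label{clm:prob}
With the above parameters, every advertiser satisfies $\sum_ks_{ik}\le1$.
\end{claim}
\begin{proof}
Take $v=1$, and let $g(x)=\beta_{k+1}$ for $x\in(\beta_{k+1},\beta_k]$. Then $\sum_ks_k=\int_0^c\frac{dx}{1-g(x)}$, so
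\[
\ln\frac1{1-c}-\sum_ks_k\ \ge\ \int_0^c(x-g(x))\,dx\ \ge\ \sum_{k>a}\frac{\delta_k^2}2\ =\ \frac{\eps^2\beta_{a+1}^2}{2(1-\rho^2)}\ \ge\ \frac\eps{16}.
\]
The last step uses $\beta_{a+1}\ge\rho c\ge1/2$. Since $1-c\ge1/3$, we also have $\ln\frac1{1-c}\le1+\frac{3\eps}{100}$, and the claim follows.
\end{proof}

\begin{algorithm}[htb]
\caption{Randomized algorithm for unit caps and general demands}\label{alg:random}
\textbf{Input:} Values $v_i$ and demands $d_1\ge\dots\ge d_n$.\\
\textbf{Preprocessing:} Independently for each $i$, set $K_i=k$ with probability $s_{ik}$, and $K_i=\infty$ with the remaining probability. Discard the advertisers with $K_i=\infty$. Sort the others lexicographically by $(K_i,i)$.\\
\For{each arriving impression, of some user $u$}{
Assign it to the first advertiser that has demand left and has not been shown to $u$. If there is none, reject it.
}
\end{algorithm}

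We call every pair $(k,p)$ with $k\ge0$ and $1\le p\le n$ a \emph{position}, whether or not $K_p=k$. Positions are ordered lexicographically. An impression \emph{reaches} $(k,p)$ if it is rejected or assigned to an advertiser $j$ with $(K_j,j)\ge(k,p)$. A user reaches a position if one of its impressions does. Let $H(k,p)$ be the number of users who reach $(k,p)$. The set of these users can only shrink as the position increases.

Let $q_k$ be the largest $p$ with $H(k,p)<\theta d_p$, and let $q_k=1$ if there is no such $p$. We apply Lemma~\ref{lem:level} with $U_k$ equal to the set of users who reach $(k,q_k)$. Then $h_k=H(k,q_k)$, and the definitions give:
\begin{enumerate}
\item[(F1)] If $H(k,p)<\theta d_p$, then $h_k\le H(k,p)$.
\item[(F2)] If $q_\ell>p$, then $h_k\le h_\ell<\theta d_{q_\ell}\le\theta d_p$ for all $k\ge\ell$.
\item[(F3)] If $k<\ell$, then $h_k\ge H(\ell,p)$. If $k>\ell$, then $h_k\le H(\ell,p)$.
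\end{enumerate}

\subsection{Competitive Ratio for General Demands}

Fix an advertiser $i$ and the classes $K_j$ of all other advertisers. A superscript $-$ refers to the run with $K_i=\infty$.

\begin{lemma}\label{lem:mono}
In the run with $K_i=\ell$, we have $H(\ell,i)=H^-(\ell,i)$, and $h_k\le h_k^-$ for every $k$.
\end{lemma}
\begin{proof}
View each advertiser as a filter on the subsequence of impressions that reach it. Advertiser $j$ forwards an impression exactly when the earlier impressions of this subsequence include one of the same user, or involve at least $d_j$ distinct users. Thus deleting impressions from the input of a filter can only delete impressions from its output.

Inserting $i$ at position $(\ell,i)$ does not change which impressions reach that position or any earlier one. By induction, it can only delete impressions at later positions. Hence $H\le H^-$ everywhere. This implies $q_k\ge q_k^-$, so $h_k=H(k,q_k)\le H^-(k,q_k^-)=h_k^-$.
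\end{proof}

The next lemma takes the place of Lemma~\ref{lem:pay}.

\begin{lemma}\label{lem:payrandom}
Let $y$ be the final load of $i$. Taking the expectation over $K_i$ alone,
\[
\E\Big[v_iy-\sum_kC_{ik}\Big]\ge-16\eta^2v_io_i.
\]
\end{lemma}
\begin{proof}
Take $v=1$. The quantities
\[
G_\ell=H^-(\ell,i),\qquad m_k=\min(o,h_k^-),\qquad R=\sum_kw_km_k
\]
do not depend on $K_i$. If $K_i=\infty$, then $y-\sum_kC_k=-R$. If $K_i=\ell\ge a$, then $y=\min(d,G_\ell)$, and $L_k=0$ for $k<\ell$. In that run we write
\[
y-\sum_kC_k=-R+(1-\beta_{\ell+1})m_\ell+\Delta_\ell,
\]
where
\begin{equation}\label{eq:delta}
\Delta_\ell=y-\sum_{k\ge\ell}\delta_kL_k-(1-\beta_{\ell+1})m_\ell+\sum_kw_k\big(m_k-\min(o,h_k)\big).
\end{equation}
Since $s_\ell(1-\beta_{\ell+1})=w_\ell$, the expectation in the lemma equals $\sum_{\ell\ge a}s_\ell\Delta_\ell$. By Lemma~\ref{lem:mono}, every term of the last sum in~\eqref{eq:delta} is nonnegative.

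We need two observations. First, if $y<m_\ell$, then $y=G_\ell<h_\ell^-$, and (F1) in the run without $i$ gives $G_\ell\ge\theta d$. Therefore
\begin{equation}\label{eq:short}
y<m_\ell\quad\Longrightarrow\quad G_\ell\ge\theta o\ \text{ and }\ m_\ell-y\le\eta o.
\end{equation}
Second, let $W>0$, and let $S$ be a set of classes greater than $a$ in which all pairs $\ell<\ell'$ satisfy $\beta_{\ell+1}-\beta_{\ell'}<W$. The intervals $(\beta_{\ell+1},\beta_\ell]$ for $\ell\in S$ are disjoint and lie in an interval of length $W+2\eps$. So by~\eqref{eq:small},
\begin{equation}\label{eq:window}
\sum_{\ell\in S}s_\ell\le3(W+2\eps).
\end{equation}
We now split the classes into three kinds.

\medskip\noindent\emph{The top class $\ell=a$.}
Using $L_k\le y$ and~\eqref{eq:short}, we get
\[
\Delta_a\ge(1-\beta_a)(y-m_a)-\delta_am_a\ge-(\eta+\eps)o.
\]
This class contributes at least $-3\eps(\eta+\eps)o$ to $\sum_\ell s_\ell\Delta_\ell$.

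\medskip\noindent\emph{Classes $\ell>a$ with $G_\ell<d$.}
Here $i$ is shown to exactly the $y=G_\ell$ users who reach $(\ell,i)$. This set of users contains $U_k$ or is contained in it, so $L_k=(y-h_k)^+$. Consequently $\min(o,h_\ell)+L_\ell\le\max(y,m_\ell)$. For $k>\ell$ we have $h_k\le y$ by (F3), so $\min(o,h_k)+L_k\le y$. As $w_k=\delta_k$ for $k\ge\ell$, equation~\eqref{eq:delta} yields
\begin{align}
\Delta_\ell&\ge(1-\beta_{\ell+1})(y-m_\ell)-\delta_\ell(y-m_\ell)^++\sum_{k>\ell}\delta_km_k\notag\\
&\ge-(m_\ell-y)^++\sum_{k>\ell}\delta_km_k.\label{eq:nonfull}
\end{align}
Let $S_1$ be the set of classes of this kind with $\Delta_\ell<0$. By~\eqref{eq:short} and~\eqref{eq:nonfull}, every $\ell\in S_1$ has $G_\ell\ge\theta o$ and $\Delta_\ell\ge-\eta o$. Suppose that $\ell<\ell'$ both lie in $S_1$. By (F3), $m_k\ge\min(o,G_{\ell'})\ge\theta o$ for all $k<\ell'$. Hence
\[
0>\Delta_\ell\ge-\eta o+\theta o(\beta_{\ell+1}-\beta_{\ell'}),
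\]
which forces $\beta_{\ell+1}-\beta_{\ell'}<2\eta$. By~\eqref{eq:window}, these classes contribute at least $-3(2\eta+2\eps)\eta o$.

\medskip\noindent\emph{Classes $\ell>a$ with $G_\ell\ge d$.}
Here $y=d$. Using $L_k\le d$, $m_\ell\le o$ and $1-\beta_\ell\ge1/3$ in~\eqref{eq:delta}, we obtain
\begin{equation}\label{eq:full}
\Delta_\ell\ge\frac{d-o}3-\eps o+\sum_{k>\ell}\delta_k\big(m_k-\min(o,h_k)\big)\ge-\eps o.
\end{equation}
Let $S_2$ be the set of classes of this kind with $\Delta_\ell<0$. If $q_\ell\le i$ in the run with $K_i=\ell$, then $L_\ell=0$, and so $\Delta_\ell\ge(1-\beta_{\ell+1})(d-m_\ell)\ge0$. Thus for $\ell\in S_2$ we have $q_\ell>i$, and (F2) gives $h_k<\theta d$ for all $k\ge\ell$ in that run.

Suppose that $\ell<\ell'$ both lie in $S_2$, and put $z=\beta_{\ell+1}-\beta_{\ell'}\in[0,1]$. Since $G_{\ell'}\ge d$, (F3) gives $m_k=o$ for all $k<\ell'$. By~\eqref{eq:full},
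\[
0>\Delta_\ell\ge\frac{d-o}3+z(o-\theta d)^+-\eps o\ge\frac{z\eta d}3-\eps d,
\]
which forces $z<3\eps/\eta$. By~\eqref{eq:window}, these classes contribute at least $-3(3\eps/\eta+2\eps)\eps o$.

\medskip
Adding the three contributions, and using $\eps^2/\eta=\eta^2$, we conclude that
\[
\sum_\ell s_\ell\Delta_\ell\ge-\Big(6\eta^2+\frac{9\eps^2}\eta+9\eps\eta+9\eps^2\Big)o\ge-16\eta^2o.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:unit} and run Algorithm~\ref{alg:random}. Lemma~\ref{lem:level} holds for every outcome of the random classes. Averaging Lemma~\ref{lem:payrandom} over the classes of the other advertisers and summing over $i$ gives
\[
\E[\alg]\ge(c-16\eta^2)\opt=\Big(1-\frac1e+10^{-14}-16\cdot10^{-16}\Big)\opt\ge\Big(1-\frac1e+10^{-15}\Big)\opt.\qedhere
\]
\end{proof}

\appendix
\section{Deferred Proofs from Section~\ref{sec:large}}\label{app:deferred}

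\subsection{Proof of Lemma~\ref{lem:unit}}
\begin{proof}
The copies of $i$ together receive at most $d_i$ impressions, and at most $f_i$ from each user. So every new allocation is feasible for the original instance.

Conversely, take an original allocation, and list the impressions of $i$ so that those of each user are consecutive. Deal them cyclically to the $f_i$ copies, starting with the copies of larger demand. No copy exceeds its demand. Each user occupies at most $f_i$ consecutive places in the list, so no copy receives the same user twice.
\end{proof}

\subsection{Proof of Claim~\ref{clm:sum}}
\begin{proof}
Let $x=\beta_{a+1}/v\in[4/9,2/3)$. Since $\delta_k=\beta_{k+1}/2$, expanding each term as a geometric series gives
\[
\sum_ks_k=\frac{2/3-x}{1-x}+\frac12\sum_{\ell\ge1}\frac{x(2/3)^\ell}{1-x(2/3)^\ell}=1-\frac1{3(1-x)}+P(x),
\]
where $P(x)=\sum_{j\ge1}p_jx^j$ and $p_j=2^{j-1}/(3^j-2^j)$. It therefore suffices to show that $(1-x)(P(x)+0.01)\le1/3$.

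The sequence $p_j$ is decreasing, and it begins $1,\frac25,\frac4{19},\frac8{65},\frac{16}{211},\frac{32}{665}$. Since $(1-x)P(x)=x-\sum_{j\ge2}(p_{j-1}-p_j)x^j$, we have $(1-x)(P(x)+0.01)\le Q(x)$, where
\[
Q(x)=0.01+0.99x-0.6x^2-0.189x^3-0.087x^4-0.047x^5-0.027x^6.
\]
The polynomial $Q$ is concave for $x\ge0$, and it satisfies $Q(0.58)<0.3316$ and $|Q'(0.58)|<0.002$. Bounding $Q$ by its tangent at $0.58$, and using $|x-0.58|\le0.14$, we get $Q(x)<0.3316+0.002\cdot0.14<1/3$.
\end{proof}

\end{document}
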